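# Convergent Variational Schemes for the Fokker–Planck Equation without Detailed Balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove convergence, with rates, of variational schemes for Fokker–Planck equations with polynomial coefficients on $\mathbb R^d$. Detailed balance is not assumed, and the noise may be degenerate or multiplicative. Under Hörmander's condition, a Lyapunov condition and uniqueness of the steady state, trial polynomials of degree $n$ give the stationary density and two-sided bounds on its moments with error $O(e^{-cn^\theta})$, $\theta>0$. When the Lyapunov function is quadratic they also give every complex relaxation eigenvalue at this rate. When the Lyapunov condition holds as a sum of squares, the rate extends to the semidefinite moment hierarchy. For non-degenerate additive noise and a drift whose leading part points inward, the bounds converge geometrically. We show that geometric convergence is optimal for that class, and that no single $\theta$ serves the general class. For moments of the bistable colored-noise problem one may take $\theta=2/5$, at every noise strength and correlation time.

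## I. Introduction

The Rayleigh–Ritz method can be trusted because it gives a bound, and because the bound becomes exact as the trial space grows. Neither property is automatic for a Fokker–Planck operator $L$ without detailed balance. Blum and McKane [1] compared several substitutes, among them the minimization of $L^\dagger L$, which they attribute to Seybold. They tested these at low order on a toy model and on the colored-noise problem, without convergence proofs or error bounds for the steady state.

Rigorous bounds on stationary averages have since been obtained in two ways. Fantuzzi et al. [2] and Kuntz et al. [3] combined the moment equations with positivity, which leads to a hierarchy of semidefinite programs. This hierarchy converges on compact state spaces [3,4], and algebraic rates are known for related compact problems [5]. On $\mathbb R^d$, Ref. [3] reports numerical evidence and leaves convergence open. Breden et al. [6] turn any approximate solution of a Poisson equation into an enclosure, following the adjoint method of Ref. [7]. Their bounds allow degenerate noise and unbounded domains, but the width is known only after the computation.

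Galerkin error estimates exist for Langevin dynamics, where the stationary density is known [8]. For non-Hermitian spectra, smallest singular values of rectangular truncations are known to avoid spurious eigenvalues [9]. We know of no convergence rate for these methods that covers general polynomial diffusions with an unknown steady state on an unbounded space.

The purpose of this paper is to prove such rates, and to show how far they can be improved. Section II sets out the assumptions and the basic approximation result. Section III contains the schemes, their convergence theorems and the lower bounds. Section IV treats the two Fokker–Planck examples of Ref. [1]. The analytical estimates are proved in the appendices.

## II. Formalism

### A. General Formalism

We write the adjoint of the Fokker–Planck operator as
$$L^\dagger=X_0+\sum_{i=1}^m X_i^2 ,\tag{2.1}$$
where the $X_i$ are real polynomial vector fields on $\mathbb R^d$. Put $\Gamma(u)=\sum_{i\ge1}(X_iu)^2$. Let $\mathcal P_n$ denote the polynomials of degree at most $n$, let $d_n=\binom{n+d}{d}$, and fix $\kappa\geq0$ with $L^\dagger\mathcal P_n\subset\mathcal P_{n+\kappa}$ for all $n$. The letters $C,c$ denote positive constants that may change from line to line and never depend on the order of approximation.

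We make three assumptions throughout.

- **(H1)** The fields $X_1,\dots,X_m$, together with the iterated commutators of $X_0,\dots,X_m$, span $\mathbb R^d$ at every point.
- **(H2)** There are a polynomial $W\ge1+|x|^2$ and constants $a,\omega,K>0$ with
$$L^\dagger W+a\,\Gamma(W)\le K-\omega W .\tag{2.2}$$
- **(H3)** There is at most one stationary probability distribution.

Stationary averages are written $\langle\cdot\rangle$. The relaxation spectrum $\Sigma$ is the set of $\lambda\in\mathbb C$ for which $L^\dagger Q=-\lambda Q$ has a nonzero solution of at most polynomial growth.

**Lemma 1.** *There is a smooth stationary density $p_{\rm st}$. It satisfies $\langle L^\dagger u\rangle=0$ for every polynomial $u$, and*
$$\langle e^{bW}\rangle\le e^{bK/\omega},\qquad 0<b\le a.\tag{2.3}$$

*(i) If $g$ is continuous and $|g|\le W^j$, then $L^\dagger V=\langle g\rangle-g$ has a continuous distributional solution with $|V|\le C_jW^{j+1}$.*

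*(ii) The set $\Sigma$ has no finite accumulation point. Fix $0<b\le a$ and put $\|u\|_b=\sup|u|e^{-bW}$. For each compact $Z\subset\mathbb C$ there are $C$ and $l\geq1$ such that, for all $z\in Z$ and all polynomials $u$,*
$$\operatorname{dist}(z,\Sigma)^l\,\|u\|_b\le C\,\|(L^\dagger+z)u\|_b .$$

The proof is in Appendix A.

### B. The Ornstein–Uhlenbeck Basis

As in Ref. [1], the reference problem is an Ornstein–Uhlenbeck process of adjustable width $\sigma$. Put
$$\gamma=(2\pi\sigma^2)^{-d/2}e^{-|x|^2/2\sigma^2},\qquad \beta=\frac1{4\sigma^2},\qquad \|u\|_\gamma^2=\int|u|^2\gamma .$$
Let $h_k=\mathrm{He}_k/\sqrt{k!}$ be the normalized Hermite polynomials. The products $h_\alpha(x)=\prod_i h_{\alpha_i}(x_i/\sigma)$ form an orthonormal basis of $L^2(\gamma)$. We write $u_\alpha$ for the coefficients of $u$, and $\Pi_n$ for the orthogonal projection on $\mathcal P_n$.

The Cramér–Indritz inequality [10] states that $|h_k(y)|\le e^{y^2/4}$ for real $y$. Hence
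$$|u(x)|\le d_n^{1/2}\,\|u\|_\gamma\,e^{\beta|x|^2},\qquad u\in\mathcal P_n.\tag{2.4}$$
There is also a converse. In terms of ladder operators, $x_i=\sigma(a_i+a_i^\dagger)$ and $\partial_i=a_i/\sigma$. Thus $\|x_iu\|_\gamma\le2\sigma\sqrt{n+1}\,\|u\|_\gamma$ on $\mathcal P_n$, so at least half of $\|u\|_\gamma^2$ comes from the ball $|x|^2\le8d\sigma^2(n+1)$. For $n\geq1$ this gives
$$\|u\|_\gamma\le Cn^{d/4}\sup|u|e^{-\beta|x|^2},\qquad u\in\mathcal P_n.\tag{2.5}$$

Now let $u$ be smooth with all derivatives in $L^2(\gamma)$, and let $\nabla^ku$ be its tensor of $k$th derivatives. Then
$$\sum_\alpha|\alpha|(|\alpha|-1)\cdots(|\alpha|-k+1)\,|u_\alpha|^2=\sigma^{2k}\|\nabla^ku\|_\gamma^2 .$$
The product on the left is at least $(|\alpha|/2)^k$ when $|\alpha|\ge2k$. A differential operator $S$ with polynomial coefficients has degree at most $2j$ in the ladder operators, for some $j$. Therefore, for $2j\le k\le n/2$,
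$$\|S(1-\Pi_n)u\|_\gamma\le C(\sigma+\sigma^{-1})^{2j}\,n^j\Big(\frac{2\sigma^2}{n}\Big)^{k/2}\|\nabla^ku\|_\gamma .\tag{2.6}$$

**Lemma 2.** *There is $\theta>0$, depending only on $L$, with the following property. Fix $\sigma$ with $\beta<a$. Let $u$ be $p_{\rm st}/\gamma$, an eigenfunction $Q$, or a solution $V$ from Lemma 1(i) with polynomial $g$. Then, for every $S$ as above,*
$$\|S(1-\Pi_n)u\|_\gamma\le Ce^{-cn^\theta}.$$

*Proof.* Put $R=1+|x|$. Appendix B shows that the derivatives of order at most $k$ of $V$, $Q$ and $p_{\rm st}$ are bounded by $(CkR)^{Mk}I(x)$, where $M$ depends only on $L$. For $V$ and $Q$, the factor $I$ grows polynomially. For $p_{\rm st}$ it is the probability of the unit ball about $x$, which by (2.3) is at most $Ce^{-a|x|^2+2a|x|}$.

The derivatives of order at most $k$ of $1/\gamma$ are bounded by $(CkR)^ke^{2\beta|x|^2}$. Since $\beta<a$, Leibniz's rule and a Gaussian integration give, in all three cases,
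$$\|\nabla^ku\|_\gamma\le(Ck)^{M'k},$$
with $M'\ge1$ depending only on $L$. Take $\theta=1/(2M')$ and $k=\lfloor cn^\theta\rfloor$ with $c$ small. The right side of (2.6) is then at most $Cn^je^{-k}$. ∎

## III. Variational Approaches

### A. The Steady-State Distribution

For trial densities $p\in\gamma\mathcal P_n$ define
$$\mathcal R(p)^2=\int\frac{(Lp)^2}{\gamma}.\tag{3.1}$$
This is the quantity $\langle\psi|\ell^\dagger\ell|\psi\rangle$ of Ref. [1], with $\psi=\gamma^{-1/2}p$ and $\ell=\gamma^{-1/2}L\gamma^{1/2}$. We minimize it subject to $\int p=1$, and call a minimizer $p_n$. This is a linear least-squares problem whose entries are Gaussian moments.

**Theorem 1.** *Fix $\sigma$ with $\beta<a$. For each $j\geq0$ and every trial density with $\int p=1$,*
$$\int W^j|p-p_{\rm st}|\le C_j\,\mathcal R(p).\tag{3.2}$$
*Moreover, $\mathcal R(p_n)\le Ce^{-cn^\theta}$.*

*Proof.* Let $g$ be continuous with $|g|\le W^j$, and take $V$ from Lemma 1(i). Since $p$ and its derivatives decay like Gaussians, we may integrate by parts:
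$$\int g\,(p-p_{\rm st})=-\int(L^\dagger V)\,p=-\int V\,Lp .$$
The modulus is at most $\|V\|_\gamma\mathcal R(p)\le C_j\mathcal R(p)$. The supremum over $g$ gives (3.2).

For the rate, put $u=p_{\rm st}/\gamma$ and try $p=\gamma\Pi_nu$, which has integral one. With $S=\gamma^{-1}L\gamma$ we have $Su=0$. Thus $\mathcal R(p)=\|S(1-\Pi_n)u\|_\gamma$, and Lemma 2 applies. ∎

### B. Two-Sided Bounds on Averages

The constant in (3.2) is not explicit. For a computable error bar we use the adjoint method [6,7]. Given a real polynomial $f$ and $n\ge\deg f$, define
$$\delta_n=\min_{\mu\in\mathbb R,\;V\in\mathcal P_n}\|f-\mu+L^\dagger V\|_\gamma .\tag{3.3}$$
Let $\mu_n,V_n$ be minimizers, and let $\rho_n=f-\mu_n+L^\dagger V_n$. For any known bound $H\ge\langle e^{\beta|x|^2}\rangle$, set
$$\Delta_n=H\,d_{n+\kappa}^{1/2}\,\delta_n .$$

We say that the noise is *additive and non-degenerate* if $L^\dagger=B_{ij}\partial_i\partial_j+A\cdot\nabla$ with $B$ constant and positive definite.

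**Theorem 2.** *For every $\sigma$ and every $n\geq\deg f$,*
$$\mu_n-\Delta_n\le\langle f\rangle\le\mu_n+\Delta_n .\tag{3.4}$$

*(a) If $\sigma$ is fixed with $\beta<a$, and $H=e^{\beta K/\omega}$, then $\Delta_n\le Ce^{-cn^\theta}$.*

*(b) Suppose that the noise is additive and non-degenerate, that $\deg A=q$, and that $x\cdot A\le C-c|x|^{2s}$ for an integer $s\ge1$. Put*
$$\theta=\frac{2s}{q+1},\qquad k=\lfloor c_Tn^\theta\rfloor,\qquad\sigma^2=Tk^{1/s-1},\tag{3.5}$$
*where $T$ is sufficiently large and $c_T$ sufficiently small. Then, for large $n$, one may take $H=2e^k$, and $\Delta_n\le Ce^{-cn^\theta}$.*

In case (b), (H1)–(H3) hold automatically with $W=1+|x|^2$, and $2s\le q+1$. We call the drift *coercive* if its part of top degree, $A_q$, satisfies $x\cdot A_q(x)<0$ for $x\neq0$. We may then take $2s=q+1$, so the convergence is geometric. The width in (3.5) changes with the order, as does the trial frequency in convergent versions of optimized perturbation theory [11].

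*Proof.* We have $\langle f\rangle-\mu_n=\langle\rho_n\rangle$, and (2.4) gives $\langle|\rho_n|\rangle\le\Delta_n$. This proves (3.4).

Let $V$ solve $L^\dagger V=\langle f\rangle-f$, as in Lemma 1(i). Trying $\langle f\rangle$ and $\Pi_nV$ in (3.3) gives
$$\delta_n\le\|L^\dagger(1-\Pi_n)V\|_\gamma .$$
Part (a) follows from (2.3) and Lemma 2.

For (b) we first bound the moments $w_j=\langle W^j\rangle$, where $W=1+|x|^2$. There are positive constants such that
$$F=K_1-\omega_1W^s-L^\dagger W\ge0,\qquad C_1W-\Gamma(W)\ge0 .$$
The chain rule gives
$$W^j(K_1+jC_1-\omega_1W^s)-\frac{L^\dagger W^{j+1}}{j+1}=W^jF+jW^{j-1}\big(C_1W-\Gamma(W)\big).\tag{3.6}$$
Averaging, $\omega_1w_{j+s}\le(K_1+jC_1)w_j$. Since $w_j^{1/j}$ is nondecreasing, $w_j^{1+s/j}\le w_{j+s}$. Hence
$$w_j\le(Cj)^{j/s},\qquad j\geq1.\tag{3.7}$$
Now use $j!\ge(j/e)^j$ and $(k/j)^{j(1-1/s)}\le e^k$. For any fixed $t>0$, and $T$ large enough,
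$$\sum_{j\ge0}\frac{(t/\sigma^2)^jw_j}{j!}\le e^k\sum_{j\ge0}\Big(\frac{Ct}{T}\Big)^j\le2e^k .\tag{3.8}$$
With $t=1/4$ this justifies $H=2e^k$.

Put $r_0=\sigma\sqrt k=T^{1/2}k^{1/2s}$, which is at least $k^{1/(q+1)}$. Appendix C shows that
$$\|\nabla^kV\|_\gamma^2\le Cn^C\,(Ck\,r_0^{\,q-1})^k .$$
By (2.6), $\delta_n^2\le Cn^C(Cr_0^{q+1}/n)^k$. Since $r_0^{q+1}=T^{(q+1)/2}k^{1/\theta}$, a small $c_T$ makes the last bracket at most $e^{-4}$. Thus
$$\delta_n\le Cn^Ce^{-2k},\tag{3.9}$$
and $\Delta_n\le Cn^Ce^{-k}$. ∎

### C. Relaxation Eigenvalues

Reference [1] identifies the eigenvalues of $L^\dagger L$ with the numbers $|\lambda|^2$. This holds for normal operators but fails in general. We instead put the trial eigenvalue inside the functional, as in Ref. [9]:
$$s_n(z)=\min_{0\ne u\in\mathcal P_n}\frac{\|(L^\dagger+z)u\|_\gamma}{\|u\|_\gamma}.\tag{3.10}$$
Here $u$ has complex coefficients, and $s_n(z)^2$ is the lowest eigenvalue of a Hermitian matrix of size $d_n$.

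**Theorem 3.** *Suppose that (H2) holds with $W=1+|x|^2$, and fix $\sigma$ with $\beta<a$. Let $Z\subset\mathbb C$ be compact, and let $z_n$ minimize $s_n$ on $Z$.*

*(a) If $Z\cap\Sigma$ is empty, then $s_n(z_n)\ge cn^{-3d/4}$.*

*(b) If $Z\cap\Sigma=\{\lambda\}$, then $s_n(z_n)+|z_n-\lambda|\le Ce^{-cn^\theta}$.*

*Proof.* Apply Lemma 1(ii) with $b=\beta$. Bound its left side from below by (2.5), and its right side from above by (2.4). The result is
$$\operatorname{dist}(z,\Sigma)^l\le Cn^{3d/4}s_n(z),\qquad z\in Z,\tag{3.11}$$
which proves (a).

For (b), let $Q$ be an eigenfunction for $\lambda$ and try $u=\Pi_nQ$. Lemma 2 gives $s_n(z_n)\le s_n(\lambda)\le Ce^{-cn^\theta}$. The rest of $\Sigma$ lies at a positive distance from $Z$, so (3.11) bounds $|z_n-\lambda|$. ∎

The eigenvalue may be complex, degenerate or defective.

### D. Variation over Moments

We turn to the hierarchy of Refs. [2,3]. At level $N$, consider the linear functionals $E$ on $\mathcal P_{2N}$ with
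$$E1=1,\qquad E(u^2)\ge0\ \ (u\in\mathcal P_N),\qquad E(L^\dagger u)=0\ \ (u\in\mathcal P_{2N-\kappa}).\tag{3.12}$$
Let $f_N^-$ and $f_N^+$ be the infimum and supremum of $Ef$. Then $f_N^-\le\langle f\rangle\le f_N^+$.

Such an $E$ need not come from a probability measure, so it need not respect (2.4). Write $u\preceq v$ when $v-u$ is a sum of squares of polynomials. In $\mathcal P_{2N}$ this does imply $Eu\le Ev$.

**Theorem 4.** *The following hold for all large $N$.*

*(a) Suppose that both inequalities in (H2) hold in the sense of $\preceq$. Then, for every sufficiently large fixed $\sigma$ and some $\epsilon>0$,*
$$f_N^+-f_N^-\le CN^{d/2}\,\delta_{\lfloor\epsilon N\rfloor}\le Ce^{-cN^\theta}.$$

*(b) For additive non-degenerate noise and coercive drift, with no sum-of-squares assumption,*
$$f_N^+-f_N^-\le Ce^{-cN}.$$

*Proof.* Let $r\ge\max(2,d)$ be a power of two. Put
$$n=\lfloor\epsilon N\rfloor,\qquad J=r(n+\kappa)/2,\qquad e_J(t)=\sum_{j\le J}t^j/j! .$$
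Choose $\epsilon$ so small that every polynomial below has degree at most $2N-\kappa$. Since $Ef-\mu_n=E\rho_n$,
$$|Ef-\mu_n|\le d_{n+\kappa}^{1/2}\,\delta_n\max_{|\alpha|\le n+\kappa}|Eh_\alpha| .\tag{3.13}$$

*Reduction to one variable.* Repeated use of $2|E(uv)|\le Eu^2+Ev^2$ gives
$$|E(u_1\cdots u_r)|\le r^{-1}\sum_iEu_i^r .$$
A similar reduction is used for the quantum bootstrap in Ref. [12]. We claim that
$$h_k(y)^r\le2e_j(2ry^2),\qquad j=rk/2,\quad y\in\mathbb R.\tag{3.14}$$

If $y^2\le k$, then $t=ry^2/4\le j/2$. Markov's inequality for a Poisson variable of mean $t$ gives $e^t\le2e_j(t)$, while $h_k^r\le e^t$.

If $y^2\ge k$, write $\mathrm{He}_k(y)=\mathbb E(y+iG)^k$ with $G$ standard normal. Minkowski's inequality gives $|\mathrm{He}_k(y)|\le(|y|+\sqrt k)^k\le(2|y|)^k$. The multinomial bound $j!\le(r/2)^j(k!)^{r/2}$ then gives $h_k^r\le(2ry^2)^j/j!$. This proves (3.14).

A nonnegative polynomial in one variable is a sum of squares, and $x_i^{2j}\preceq W^j$. Hence
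$$|Eh_\alpha|\le2\,E\,e_J(2rW/\sigma^2).\tag{3.15}$$

*Case (a).* Take $\sigma^2\ge2r/a$. The chain rule and the hypothesis give
$$L^\dagger e_{J+1}(aW)=a\,e_J(aW)L^\dagger W+a^2e_{J-1}(aW)\Gamma(W)\preceq a\,e_J(aW)(K-\omega W).$$
Therefore $E[e_J(aW)(\omega W-K)]\le0$. With $K_2=(K+1)e^{a(K+1)/\omega}$, the polynomial
$$e_J(at)(\omega t-K-1)+K_2$$
is nonnegative for $t\ge0$. It thus has the form $S_0(t)+tS_1(t)$, with $S_0,S_1$ sums of squares. Substituting $t=W$ gives $E\,e_J(aW)\le K_2$. Now (3.13), (3.15) and Theorem 2(a) prove (a).

*Case (b).* Take $W=1+|x|^2$ and $2s=q+1$. For small $\omega_1$ and large $K_1$, the homogenization of $F$ in (3.6) is positive definite. Reznick's theorem [13] says that a positive definite form becomes a sum of squares after multiplication by a sufficiently high power of the squared norm. So $W^jF\succeq0$ for all $j\geq j_0$, with $j_0$ fixed. Also $\Gamma(W)\preceq C_1W$ for large $C_1$.

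Put $w_j=EW^j\geq1$. Equation (3.6) again gives $\omega_1w_{j+s}\le(K_1+jC_1)w_j$ for $j_0\le j\le J$. Since $E[W^{j-1}(W-t)^2]\ge0$ for all real $t$, the sequence is log-convex, and $w_j^{1/j}$ is nondecreasing. Hence (3.7) holds for $1\le j\le J$, uniformly in $E$.

Choose $\sigma$ by (3.5). The estimate (3.8), with $t=2r$ and the sum stopped at $J$, bounds (3.15) by $4e^k$. Equations (3.9) and (3.13) finish the proof, because $k$ is now proportional to $N$. ∎

### E. Optimality: Two Soluble Examples

For given $f$, define
$$\eta_n=\inf_{\mu\in\mathbb R,\;V\in\mathcal P_n}\big\langle|f-\mu+L^\dagger V|\big\rangle .$$
We showed above that $\Delta_n\ge\eta_n$ for every $\sigma$. Any pointwise bound $f+L^\dagger V\le U$ with $V\in\mathcal P_n$ also has $U-\langle f\rangle\ge\eta_n$.

The true moments are strictly feasible in (3.12), because the stationary law has a density. By semidefinite duality, a finite $f_N^+$ is therefore such a pointwise bound, and $f_N^+-\langle f\rangle\ge\eta_{2N}$. A lower bound on $\eta_n$ thus limits all these methods of bounding averages.

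**Theorem 5.**

*(a) For $L^\dagger=\partial^2-x^3\partial$ and $f=x^2$, one has $\eta_n\ge ce^{-Cn}$.*

*(b) For each integer $l\ge0$ there is a system on $\mathbb R^2$ satisfying (H1)–(H3) for which, with $f=x_1^2$,*
$$\eta_n\ge c\exp\big(-Cn^{1/(l+2)}\big).$$

So the geometric rates in Theorems 2 and 4 cannot be improved, and the exponent in Theorem 2(a) has no positive lower bound independent of $L$.

*Proof.* Both parts use a spurious solution of the moment equations supported at complex points, a device familiar for Schwinger–Dyson equations [14]. Write $\rho=f-\mu+L^\dagger V$ and $n'=n+\kappa$.

(a) Here $p_{\rm st}\propto e^{-x^4/4}$. With $\tilde V(x)=V(ix)$ we have $(L^\dagger V)(ix)=-L^\dagger\tilde V(x)$. Hence
$$\langle\rho(ix)\rangle-\langle\rho\rangle=-2\langle x^2\rangle .$$
Expand $\rho$ in Legendre polynomials on $[-R,R]$, with $R=n'^{1/4}$. These satisfy $|P_k|\le1$ on $[-1,1]$ and $|P_k(z)|\le(1+2|z|)^k$ on $\mathbb C$. Thus
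$$|\rho(ix)|\le\frac{(n'+1)^2}{2R}\,e^{2n'|x|/R}\int_{-R}^R|\rho| .$$
The integral is at most $Ce^{n'/4}\langle|\rho|\rangle$, and $\langle e^{2n'^{3/4}|x|}\rangle\le e^{Cn'}$. Therefore $2\langle x^2\rangle\le Ce^{Cn}\langle|\rho|\rangle$.

(b) Let $g=1+x_1^2x_2^{2l}$ and
$$L^\dagger u=e^{|x|^2/2}\,\nabla\cdot\big(g^2e^{-|x|^2/2}\nabla u\big).$$
This is elliptic and has the form (2.1), with $X_i=g\,\partial_i$ for $i=1,2$. For $W=1+|x|^2$,
$$L^\dagger W+\tfrac13\Gamma(W)\le g^2\big(8l+12-\tfrac23|x|^2\big).$$
Since $g\geq1$, (H2) holds with $a=1/3$. Ellipticity gives (H1) and (H3). The standard Gaussian is annihilated by $L$, so it equals $p_{\rm st}$ by (3.2).

For $t>0$, the polynomial $g$ vanishes at $z=(it^{-l},t)$, and so does every $L^\dagger V$. Thus
$$\rho(z)-\langle\rho\rangle=-t^{-2l}-1 .$$
Expand $\rho$ in the Hermite basis with $\sigma^2=1/2$. The Cramér–Indritz inequality gives $|\rho_\alpha|\le2\langle|\rho|\rangle$. Taylor's formula at the origin, with $h_k'=\sqrt k\,h_{k-1}$, gives $|h_k(iy)|\le e^{|y|\sqrt k}$. Hence
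$$|\rho(z)|\le2d_{n'}\exp\big(\sqrt{2n'}\,t^{-l}+t^2/2\big)\,\langle|\rho|\rangle .$$
Taking $t=n'^{1/(2l+4)}$ proves (b). ∎

## IV. Some Fokker–Planck Examples

### A. The Toy Model

The toy model of Ref. [1] has
$$L^\dagger=D\nabla^2-(\nu x_1+gx_1x_2^2)\,\partial_1-\nu x_2\,\partial_2,\qquad D,\nu,g>0.\tag{4.1}$$
Take $W=1+|x|^2$, $a=\nu/4D$, $\omega=\nu$ and $K=4D+\nu$. Then
$$K-\omega W-L^\dagger W-a\Gamma(W)=2g\,x_1^2x_2^2 .$$
Theorems 1–3 and 4(a) therefore apply at every coupling. With $s=1$ and $q=3$, Theorem 2(b) shows that both kinds of bounds on any moment close at least as fast as $e^{-c\sqrt n}$.

For $f=x_2^2$, the choice $V=x_2^2/2\nu$ gives $\delta_2=0$ and the exact value $D/\nu$. At the parameters of Ref. [1] this is $0.5$, whereas the single-Gaussian $L^\dagger L$ estimate reported there is about $0.280$.

### B. The Colored-Noise Example

For the bistable potential driven by exponentially correlated noise $\xi$,
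$$L^\dagger=(x-x^3+\xi)\,\partial_x-\frac\xi\tau\,\partial_\xi+\frac D{\tau^2}\,\partial_\xi^2,\qquad D,\tau>0.\tag{4.2}$$
The diffusion matrix is singular. However, $[\partial_\xi,X_0]=\partial_x-\tau^{-1}\partial_\xi$, so (H1) holds.

Any two states can be joined by a controlled path: choose $x(t)$ with the required end values and slopes, and set $\xi=\dot x-x+x^3$. The support theorem then gives irreducibility. Together with the strong Feller property implied by (H1), this proves (H3).

For (H2), take $W=1+x^2+\xi^2$ and
$$a=\frac\tau{8D},\qquad\omega=\frac1\tau,\qquad \Omega=2+2\tau+\frac1\tau,\qquad K=\frac{\Omega^2}8+\frac1\tau+\frac{2D}{\tau^2}.$$
Direct expansion gives
$$K-\omega W-L^\dagger W-a\Gamma(W)=2\Big(x^2-\frac \Omega4\Big)^2+\frac{(\xi-2\tau x)^2}{2\tau}.\tag{4.3}$$

Theorems 1, 2(a), 3 and 4(a) thus hold for all $D$ and $\tau$. In particular, for any $\sigma^2>2D/\tau$,
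$$|\langle f\rangle-\mu_n|\le e^{K\tau/4\sigma^2}\binom{n+4}{2}^{1/2}\delta_n\le C\exp(-cn^{2/5}).\tag{4.4}$$
The middle expression is fully computable. The exponent $2/5$ is proved in Appendix D, and by Theorem 4(a) it also holds for the semidefinite bounds. No soluble bistable reference problem is needed.

## V. Conclusions

The $L^\dagger L$ idea gives convergent approximations to the steady state, its moments and the relaxation spectrum without detailed balance or ellipticity. For a fixed system, accuracy $\varepsilon$ requires matrices whose size is a power of $\log(1/\varepsilon)$. The bounds on averages can be evaluated at each order without knowledge of a spectral gap. The same estimates prove convergence of the semidefinite hierarchy on $\mathbb R^d$ under the hypotheses of Theorem 4.

Our constants are not uniform in the dimension or in the weak-noise limit, and those in Theorems 1 and 3 are not explicit. We do not claim that the exponents $1/2$ and $2/5$ in Section IV are optimal. The perturbative schemes of Ref. [1], including minimal sensitivity, are not covered by these results.

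## Appendix A: Proof of Lemma 1

We follow the compactness method of Rey-Bellet and Thomas [15]. Let $P_t$ be the transition semigroup. Fix $0<b\le a$ and put $b(t')=be^{-\omega(t-t')}$ for $0\le t'\le t$. By (2.2) and Itô's formula,
$$\exp\Big(b(t')W(x_{t'})-K\int_0^{t'}b(t'')\,dt''\Big)$$
is a local supermartingale. This excludes explosion and gives
$$P_te^{bW}\le\exp\big(bK/\omega+be^{-\omega t}W\big).\tag{A1}$$
The Krylov–Bogoliubov argument provides a stationary law, and Hörmander's theorem makes its density smooth. Averaging (A1) with both sides truncated at a constant, and letting $t\to\infty$, gives (2.3). Choosing $b=a/W(x)$ in (A1) gives $P_tW^j\le C_jW^j$, uniformly in $t$.

Let $\mathcal B$ be the space of continuous $u$ with $ue^{-bW}\to0$ at infinity, with norm $\|\cdot\|_b$. By (A1), $P_t$ is uniformly bounded on $\mathcal B$. It is strongly continuous on the dense subspace $C_c^\infty$, and hence on $\mathcal B$. Call its generator $\mathcal G$.

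For bounded continuous $u$, the function $P_tu$ solves $(\partial_t-L^\dagger)P_tu=0$ as a distribution [16]. This extends to $\mathcal B$ by density, so $\mathcal G$ acts as $L^\dagger$. Conversely, if $u$ is smooth and $u,L^\dagger u$ grow polynomially, Itô's formula shows that $u$ is in the domain of $\mathcal G$. The supermartingale above supplies the required uniform integrability. In particular, $\langle L^\dagger u\rangle=0$ for such $u$.

By (H1), $\partial_t-L^\dagger$ is hypoelliptic, so locally bounded families of solutions are locally equicontinuous. By (A1), $e^{-bW}P_tu\to0$ at infinity, uniformly for $\|u\|_b\le1$, when $t>0$. Thus $P_t$ is compact for $t>0$, and $\mathcal G$ has compact resolvent.

(i) The kernel of $\mathcal G^*$ consists of stationary signed measures. The positive and negative parts of such a measure are stationary, so by (H3) the kernel is spanned by $p_{\rm st}$. The Fredholm alternative gives $V$ with $\mathcal GV=\langle g\rangle-g$ and $\|V\|_b\le C_j$. It satisfies
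$$V=P_tV+\int_0^tP_{t'}(g-\langle g\rangle)\,dt'.\tag{A2}$$
At the point $x$, choose $t=\omega^{-1}\log W(x)$. The first term is bounded by (A1), and the second is at most $C_jW^j\log W$.

(ii) If $\mathcal GQ=-\lambda Q$, then $Q=e^{\lambda t}P_tQ$. The same choice of $t$ shows that $Q$ grows polynomially. Hence $\Sigma$ is exactly the spectrum of $-\mathcal G$. A compact resolvent is meromorphic, so $\operatorname{dist}(z,\Sigma)^l\|(\mathcal G+z)^{-1}\|$ is bounded on $Z\setminus\Sigma$ for some $l$. ∎

## Appendix B: Derivative Bounds for Degenerate Noise

Local Gevrey regularity for Hörmander operators goes back to Derridj and Zuily [17]. We need a version whose constants grow polynomially with position.

Let $\mathcal L$ be $L$ or $L^\dagger+\lambda$, and let $\mathcal Lu=g$ with $g$ a polynomial, possibly zero. Then $u$ is smooth. Fix $x$, put $R=1+|x|$, and let $\mathbb B_r$ be the ball of radius $r$ about $x$. Set
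$$I=\|u\|_{L^1(\mathbb B_1)}+\sum_\alpha\|\partial^\alpha g\|_{L^2(\mathbb B_1)} .$$
We prove that
$$|\partial^\alpha u(x)|\le(CkR)^{Mk}I,\qquad|\alpha|\le k,\quad k\ge1.\tag{B1}$$
The exponent $M$ may increase from line to line, but depends only on $L$. Unmarked norms are those of $L^2(dx)$.

*Step 1: a subelliptic estimate.* We use Theorem 3.1 of Eckmann and Hairer [18]. It applies to $\mathcal K=\sum_{i\geq1} X_i^\dagger X_i+Y+v$, with polynomial vector fields $X_i,Y$ and a real polynomial $v$. Suppose that finitely many fields $Y_l$, chosen among $X_i,Y$ and their iterated commutators, satisfy
$$\sum_l(Y_l(x)\cdot\zeta)^2\ge cR^{-M}|\zeta|^2\quad\text{for all }x,\zeta.$$
Then, for some $\varepsilon>0$ and all $\varphi\in C_c^\infty(\mathbb B_1)$,
$$\|\varphi\|_{H^\varepsilon}\le CR^M\|\varphi\|+\|\mathcal K\varphi\| .\tag{B2}$$

Both $-L^\dagger$ and $-L$ have this form, with $Y=\mp\big(X_0-\sum_{i\geq1}(\operatorname{div}X_i)X_i\big)$. Replacing $X_0$ by $Y$ does not change the polynomial module generated by the fields and their commutators. By Hilbert's basis theorem, finitely many $Y_l$ generate this module, and by (H1) they span everywhere.

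The polynomial $\det\sum_lY_lY_l^T$ is therefore strictly positive. A strictly positive polynomial is bounded below by $cR^{-M}$, by the Tarski–Seidenberg theorem [19]. The matrix entries grow polynomially, so the smallest eigenvalue has a lower bound of the same kind. Thus (B2) holds with $\mathcal L$ in place of $\mathcal K$; the constant $\lambda$ affects only $C$.

*Step 2: a small coefficient.* Integration by parts gives
$$\sum_{i\geq1}\|X_i\varphi\|^2\le\|\mathcal L\varphi\|\,\|\varphi\|+CR^M\|\varphi\|^2 .$$
Splitting high and low frequencies gives $\|\varphi\|\le t\|\varphi\|_{H^\varepsilon}+t^{-d/\varepsilon}\|\varphi\|_{H^{-d}}$ for $0<t\le1$. Combine these with (B2), taking $t=c\eta^2R^{-M}$. For every $0<\eta\le1$ we obtain
$$\|\varphi\|+\sum_{i\geq1}\|X_i\varphi\|\le\eta\|\mathcal L\varphi\|+C(R/\eta)^M\|\varphi\|_{H^{-d}} .\tag{B3}$$

*Step 3: nested balls.* Put $U_{-1}=I$. For $0\le j\le k$ and $r\le1$, put
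$$U_j(r)=I+\max_{|\alpha|\le j}\Big(\|\partial^\alpha u\|_{L^2(\mathbb B_r)}+\sum_{i\geq1}\|X_i\partial^\alpha u\|_{L^2(\mathbb B_r)}\Big).$$
For a polynomial field $X$,
$$[X^2,\partial^\alpha]=2X[X,\partial^\alpha]-[X,[X,\partial^\alpha]].$$
Both commutators on the right have order at most $|\alpha|$. Because $X$ has fixed degree, each has a bounded number of terms, with coefficients at most $C(kR)^M$ on $\mathbb B_1$, together with their first derivatives. The same holds for the commutator of $\partial^\alpha$ with the first-order part of $\mathcal L$.

Let $r+h\le1$. Choose $\chi\in C_c^\infty(\mathbb B_{r+h})$ equal to one on $\mathbb B_r$, with first and second derivatives of size $O(h^{-1})$ and $O(h^{-2})$. For $|\alpha|\le j$,
$$\|\mathcal L(\chi\partial^\alpha u)\|\le C(kR/h)^MU_j(r+h),\qquad\|\chi\partial^\alpha u\|_{H^{-d}}\le Ch^{-1}U_{j-1}(r+h).$$
The second bound follows by moving one derivative outside $\chi$, or from $L^1\subset H^{-d}$ when $\alpha=0$. Applying (B3) with $\eta=c(h/kR)^M$ gives
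$$U_j(r)\le\tfrac12U_j(r+h)+C(kR/h)^MU_{j-1}(r+h).$$

Iterate this along the radii $r+h(1-t^i)$, $i=0,1,\dots$, where $t^M=3/4$. The resulting series converges like $\sum_i(2/3)^i$. The remainder tends to zero because $u$ is smooth. Hence
$$U_j(r)\le C(kR/h)^MU_{j-1}(r+h).$$
Using this $k+1$ times with $h=1/(2k+2)$ gives $U_k(1/2)\le(CkR)^{Mk}I$. Replacing $k$ by $k+d$ and applying Sobolev's inequality proves (B1). ∎

## Appendix C: Derivative Bounds for Non-Degenerate Noise

In the setting of Theorem 2(b), let $L^\dagger V=g$, with $g$ a polynomial and $V$ of polynomial growth. Balls are now centered at the origin. For $r\ge k^{1/(q+1)}$ put $\Lambda^2=kr^{q-1}$. Then $\Lambda\geq1$ and $k/r\le\Lambda$.

For $0\le j\le k$, let $r_j=2r-jr/k$ and
$$U_j=\sum_\alpha\|\partial^\alpha g\|_{L^2(\mathbb B_{2r})}+\max_{|\alpha|\le j}\Lambda^{-|\alpha|}\|\partial^\alpha V\|_{L^2(\mathbb B_{r_j})}.$$
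Take $u=\partial^\alpha V$ with $|\alpha|=j<k$. In $L^\dagger u$, the terms with $l$ derivatives on $A$, where $1\le l\le q$, have norm on $\mathbb B_{r_j}$ at most
$$Ck^lr^{q-l}\Lambda^{j+1-l}U_j=C\Lambda^2(k/r)^{l-1}\Lambda^{j+1-l}U_j\le C\Lambda^{j+2}U_j .$$

Choose a cutoff $\chi$ equal to one on $\mathbb B_{r_{j+1}}$ and supported in $\mathbb B_{r_j}$, with $|\nabla\chi|\le Ck/r$. Multiply $L^\dagger u$ by $\chi^2u$ and integrate by parts. Since $|\nabla\chi|^2+|\operatorname{div}(\chi^2A)|\le C\Lambda^2$, we get
$$\|\chi\nabla u\|^2\le C\Lambda^{2j+2}U_j^2 .$$
Thus $U_{j+1}\le CU_j$. As $U_0\le Cr^C$,
$$\|\nabla^kV\|_{L^2(\mathbb B_r)}^2\le r^C(Ckr^{q-1})^k .\tag{C1}$$

Finally, on the shell $i\sigma\sqrt k\le|x|<(i+1)\sigma\sqrt k$ we have $\gamma\le\sigma^{-d}e^{-i^2k/2}$. Apply (C1) with $r=(i+1)\sigma\sqrt k$, and use
$$\sum_{i\ge0}(i+1)^{C+(q-1)k}e^{-i^2k/2}\le C^k .$$
This gives the bound on $\|\nabla^kV\|_\gamma$ used in Theorem 2(b). ∎

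## Appendix D: The Colored-Noise Exponent

We use a coupling by change of measure, as in Ref. [20], and continue it to complex initial displacements. Let $g=f-\langle f\rangle$, and let $V$ be the solution of $L^\dagger V=-g$ from Appendix A. Start the process $(x_t,\xi_t)$ at $(x,\xi)$, with driving Brownian motion $w$, and put $R=1+|x|+|\xi|$.

For $(u,v)\in\mathbb C^2$, let $\phi(t)$ be the cubic with
$$\phi(0)=u,\qquad\phi'(0)=v+u-3xu^2-u^3,\qquad\phi(1)=\phi'(1)=0.$$
Define the adapted processes
$$J_t=e^{-3\int_0^tx_{t'}^2dt'},\qquad y=J\phi,\qquad\zeta=J\phi'-y+3x_ty^2+y^3,\qquad\psi=\frac{\tau\dot\zeta+\zeta}{\sqrt{2D}} .$$
The pair $(y,\zeta)$ equals $(u,v)$ at $t=0$ and vanishes at $t=1$. Direct substitution shows that $(x_t+y_t,\xi_t+\zeta_t)$ solves the Langevin equations with $dw$ replaced by $dw+\psi\,dt$.

Suppose $|u|,|v|\le\eta R^{-1/2}$, with $\eta\le1$. On $[0,1]$ we then have $|\phi|\le C\eta(R^{-1/2}+t)$ and $|\phi'|+|\phi''|\le C\eta$. Differentiating $\zeta$ gives
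$$|\psi|\le C\eta(1+x_t^2)+C|\phi|^2\big(|x_t|^3+|\xi_t|\big).$$
Put $\Xi=\int_0^1\xi_t^2\,dt$. Integrating the time derivatives of $x_t^2$, $tx_t^4$ and $x_t^4$, and using Young's inequality, gives
$$\int_0^1(x_t^4+tx_t^6)\,dt\le C(R^2+\Xi),\qquad\int_0^1x_t^6\,dt\le C(R^4+\Xi).$$
Hence $\int_0^1|\psi|^2dt\le C\eta^2(R^2+\Xi)$.

The process $\xi_t$ is Gaussian with mean $\xi e^{-t/\tau}$, so $\mathbb Ee^{\epsilon\Xi}\le Ce^{2\epsilon R^2}$ for small $\epsilon$. For small $\eta$, Novikov's condition therefore holds when $(u,v)$ is real. Girsanov's theorem and (A2) then give
$$V(x+u,\xi+v)=\mathbb E\Big[\mathcal E\Big(V(x_1,\xi_1)+\int_0^1g(x_t+y_t,\xi_t+\zeta_t)\,dt\Big)\Big],\tag{D1}$$
where $\mathcal E=\exp\big(-\int_0^1\psi\,dw-\frac12\int_0^1\psi^2dt\big)$.

For complex $(u,v)$, Cauchy–Schwarz and the exponential supermartingale give
$$\mathbb E|\mathcal E|^2\le\big(\mathbb Ee^{C\int|\psi|^2}\big)^{1/2}\le Ce^{C\eta^2R^2}.$$
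The other factor in (D1) has polynomially bounded second moment, and $y,\zeta,\psi$ are polynomials in $(u,v)$. The right side of (D1) is thus holomorphic on the polydisc and bounded there by $CR^Ce^{C\eta^2R^2}$.

Cauchy's inequalities give, for $|\alpha|=k$,
$$|\partial^\alpha V(x,\xi)|\le CR^C\,(kR^{1/2}/\eta)^k\,e^{C\eta^2R^2}.$$
For fixed $\sigma$, choose $\eta$ small enough that the Gaussian weight dominates the last factor. Integration gives $\|\nabla^kV\|_\gamma\le(Ck^{5/4})^k$. Taking $k=\lfloor cn^{2/5}\rfloor$ in (2.6) proves (4.4). ∎
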